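\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\rst}{\!\upharpoonright\!}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\SSR}{\mathrm{SSR}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\ITP}{\mathrm{ITP}}
\newcommand{\MAC}{\mathrm{MA}_{\omega_1}(\mathrm{Cohen})}
\newcommand{\Ext}{\mathrm{E}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Rcal}{\mathscr{R}}
\newcommand{\Scal}{\mathscr{S}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Stationary reflection and c.c.c.\ extensions]{Stationary reflection and two cardinal tree properties in c.c.c.\ extensions}
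\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stationary reflection, semi-stationary reflection, strong tree property, super tree property, c.c.c.\ forcing, indestructibility}
\subjclass[2020]{Primary: 03E05; Secondary: 03E35, 03E55, 03E65}

\begin{abstract}
Sakai and Veli\v{c}kovi\'{c} derived the super tree property at $\omega_2$ from stationary set reflection together with Martin's Axiom for Cohen forcing. We prove that stationary set reflection and the failure of $\CH$ give the super tree property at $\omega_2$ in \emph{every} c.c.c.\ generic extension. Likewise, semi-stationary reflection and the failure of $\CH$ give the strong tree property at $\omega_2$ in every c.c.c.\ generic extension. No forcing axiom is assumed, and the failure of $\CH$ is necessary.
\end{abstract}

\maketitle

\section*{Introduction}

The tree properties of a large cardinal are robust. A supercompact cardinal keeps them after any c.c.c.\ forcing, even one which destroys its inaccessibility. Reflection principles can give the same tree properties to $\omega_2$, and the purpose of this paper is to show that they give the same robustness as well.

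We are concerned with two such principles. The first is the stationary reflection principle $\SR$ of Foreman, Magidor and Shelah \cite{FMS}, often called the Weak Reflection Principle:

\medskip
\begin{quote}{\em
For all $\lambda\geq\omega_2$, every stationary $S\subseteq[\lambda]^\omega$ has stationary intersection with $[I]^\omega$ for some $I$ with $\omega_1\subseteq I\subseteq\lambda$ and $|I|=\omega_1$.}
\end{quote}
\medskip

\noindent
For countable sets $x$ and $y$, let $x\sqsubseteq y$ mean that $x\subseteq y$ and $x\cap\omega_1=y\cap\omega_1$. The second principle, semi-stationary reflection or $\SSR$, is the restriction of $\SR$ to sets $S$ which are upward closed under $\sqsubseteq$. Shelah \cite[Chapter XIII]{Sh} proved that it holds exactly when all posets preserving stationary subsets of $\omega_1$ are semiproper.

The tree properties in question were isolated by Weiss \cite{We}, and we use the terminology of \cite{SV}. Let $\lambda\geq\omega_2$. An \emph{$(\omega_2,\lambda)$-tree} is a set $\F$ of functions $f:u\to2$ with $u\in[\lambda]^{\leq\omega_1}$, closed under restrictions, all of whose levels $\lev_u(\F)=\F\cap{}^u2$ are nonempty. It is \emph{thin} if all levels have size at most $\omega_1$. A function $b:\lambda\to2$ is a \emph{cofinal branch} if $b\rst u\in\F$ for all $u\in[\lambda]^{\leq\omega_1}$. A \emph{level sequence} picks an element $f_u$ from each level $\lev_u(\F)$, and a cofinal branch $b$ is \emph{ineffable} for it if $b\rst u=f_u$ for stationarily many $u$. The principle $\TP(\omega_2,\lambda)$ says that all thin $(\omega_2,\lambda)$-trees have cofinal branches, and $\ITP(\omega_2,\lambda)$ says that all their level sequences have ineffable branches. When these hold for every $\lambda$, one says that $\omega_2$ has the \emph{strong} and the \emph{super tree property}, respectively. At an inaccessible cardinal the corresponding properties characterize strong compactness and supercompactness, by theorems of Jech \cite{Je} and Magidor \cite{Ma}.

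Sakai and Veli\v{c}kovi\'{c} \cite[Theorem 3.1]{SV} proved that, in the presence of $\MAC$, $\SR$ implies the super tree property at $\omega_2$ and $\SSR$ implies the strong tree property. Torres-P\'erez and Wu \cite{TW2} weakened $\MAC$ to $\neg\CH$ in the second implication. They had earlier obtained the usual tree property at $\omega_2$ from $\neg\CH$ and a strong form of Chang's Conjecture \cite{TW1}. These theorems do not transfer to c.c.c.\ extensions by preservation of their hypotheses: already one Cohen real destroys $\SSR$ (see \cite[Section 4]{Cox}).

Preservation of the tree properties themselves has been studied for restricted classes of c.c.c.\ posets. In Mitchell's model the tree property at $\omega_2$ survives c.c.c.\ posets of size $\omega_1$ (Unger \cite{Un}) and c.c.c.\ posets from the intermediate Cohen extension (Honzik and Stejskalov\'a \cite{HS}). Honzik, Lambie-Hanson and Stejskalov\'a \cite{HLS} showed that the guessing model principle, which implies the super tree property, survives the addition of any number of Cohen reals. Lambie-Hanson and Stejskalov\'a \cite{LS} showed that a Suslin tree can destroy that principle, and they recorded the question whether the tree property at $\omega_2$ can be preserved by all c.c.c.\ posets. We prove that under reflection such preservation is automatic, even for the two cardinal properties.

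\begin{mainthm}
Suppose that $\CH$ fails, and let $\PP$ be any c.c.c.\ poset.
\begin{enumerate}
\item[(a)] If $\SR$ holds, then $\PP$ forces that $\omega_2$ has the super tree property.
\item[(b)] If $\SSR$ holds, then $\PP$ forces that $\omega_2$ has the strong tree property and that $\ITP(\omega_2,\omega_2)$ holds.
\end{enumerate}
\end{mainthm}

Since $\MAC$ refutes $\CH$, the case of the trivial poset contains the implications quoted from \cite{SV} and \cite{TW2}. The failure of $\CH$ is necessary (Corollary \ref{cor:equiv}), and by \cite[Theorem 3.5]{SV} the conclusion of (b) cannot be raised to the super tree property. We will deduce the Main Theorem from Theorem \ref{thm:general}, which makes no assumption on the continuum.

The outer layer of the proof comes from earlier work. As in \cite[Lemma 3.2]{SV}, we look for a countable model such that every node approximated in the model lies on a branch in the model. As in Todor\v{c}evi\'{c} \cite{To} and Torres-P\'erez and Wu \cite{TW1,TW2}, we build a binary tree of $\sqsubseteq$-extensions and count its branches. The difficulty is that the models have to be built in the ground model, where we only have a name for the tree. So we cannot separate two models by inspecting their nodes. The main new step shows that any \emph{four} models can be extended so that the weakest condition forces them to be separated, apart from cofinal branches which two of them share.

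Section \ref{sec:prelim} collects the standard facts we need. Section \ref{sec:four} proves the separation result. In Section \ref{sec:itp} we use it to obtain the tree properties.

\section{Preliminaries}\label{sec:prelim}

We write $\Vdash\varphi$ when every condition of the poset under consideration forces $\varphi$. When arguing in a generic extension $V[G]$, we denote the interpretation of a name by dropping its dot. All elementary submodels are taken in $V$. The next two facts are standard.

\begin{fact}\label{fact:ccc}
Let $\PP$ be c.c.c., let $\dot x$ name a subset of a set $A\in V$, and let $B$ be the set of elements of $A$ which some condition forces into $\dot x$. If $\Vdash|\dot x|\leq\omega$, then $|B|\leq\omega$, and if $\Vdash|\dot x|\leq\omega_1$, then $|B|\leq\omega_1$. In particular, if $\Vdash|\dot x|\leq\omega$ and $\PP,A,\dot x\in M\prec H_\Theta$, where $\Theta$ is large and regular, then $\Vdash\dot x\subseteq M$.
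\end{fact}

\begin{fact}\label{fact:end}
Let $\Theta>\omega_2$ be regular, and let $M\sqsubseteq N$ be countable elementary submodels of $H_\Theta$. Then $M\cap K=N\cap K$ for every $K\in M$ of size at most $\omega_1$. In particular, $M\cap\omega_2$ is an initial segment of $N\cap\omega_2$.
\end{fact}

For an ordinal $\nu\geq\omega_2$ and a regular $\Theta>2^{|\nu|}$, let $\Ext(\nu,\Theta)$ be the following extension property:

\medskip
\begin{quote}{\em
If $M\prec H_\Theta$ is countable, $\nu\in M$ and $w\in[\nu]^{\leq\omega_1}$, then there is a countable $N\prec H_\Theta$ such that $M\sqsubseteq N$ and $w\subseteq K$ for some $K\in N\cap[\nu]^{\leq\omega_1}$.}
\end{quote}
\medskip

\noindent
This is a global form of Strong Chang's Conjecture. That $\SSR$ implies such statements is known from work of Shelah \cite{Sh} and of Doebler and Schindler \cite{DS}; see also \cite{Cox}. We include a proof of the version we use.

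\begin{lemma}\label{lem:ext}
Assume $\SSR$ and let $\nu\geq\omega_2$. Then $\Ext(\nu,\Theta)$ holds for all sufficiently large regular $\Theta$.
\end{lemma}

\begin{proof}
Let $X=[\nu]^{\leq\omega_1}$ and $A=\omega_1\cup{}^X\omega_1$. Call $K\in X$ \emph{harmless} for $x\in[A]^\omega$ if $g(K)\in x$ for all $g\in x\cap{}^X\omega_1$. Let $S$ consist of those $x$ whose harmless sets are not cofinal in $X$. If $x\sqsubseteq y$, then every set harmless for $y$ is harmless for $x$. Thus $S$ is upward closed under $\sqsubseteq$.

Suppose that $S$ is stationary. By $\SSR$ there is $I$ of size $\omega_1$ such that $\omega_1\subseteq I\subseteq A$ and $S\cap[I]^\omega$ is stationary. Write $I$ as a continuous increasing union of countable sets $x_i$, $i<\omega_1$. For each of the stationarily many $i$ with $x_i\in S$, choose $w_i\in X$ which has no superset harmless for $x_i$. Let $K$ be the union of these $w_i$. Then $K\in X$, and $K$ is harmless for $x_i$ for club many $i$. This is a contradiction, so $S$ is nonstationary.

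Now let $\Theta>2^{|A|}$ be regular, and let $M$ and $w$ be given. Since $S\in M$, we have $M\cap A\notin S$. Choose $K\supseteq w$ harmless for $M\cap A$, and put
\[
N=\{g(K): g\in M\text{ is a function with domain }X\}.
\]
Then $M\cup\{K\}\subseteq N$. By the Tarski--Vaught test $N\prec H_\Theta$, since $M$ contains functions on $X$ choosing the required witnesses. Finally $N\cap\omega_1=M\cap\omega_1$, because $K$ is harmless.
\end{proof}

\section{Separating four models}\label{sec:four}

Throughout this section $\PP$ is a c.c.c.\ poset, $\lambda\geq\omega_2$, and $\dot\F$ is a name for a thin $(\omega_2,\lambda)$-tree. Let $\Lambda$ be $[\lambda]^{\leq\omega_1}$ as computed in $V$. By Fact \ref{fact:ccc} it is cofinal in $[\lambda]^{\leq\omega_1}$ of the extension. We assume that we are given
\begin{itemize}
\item for each $v\in\Lambda$, names $(\dot x^v_\eta:\eta<\omega_1)$ forced to list $\lev_v(\dot\F)$, possibly with repetitions;
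\item a cardinal $\mu$, possibly finite or zero, and names $(\dot b_\alpha:\alpha<\mu)$ forced to list all cofinal branches of $\dot\F$ without repetitions.
\end{itemize}
We refer to $\PP$, $\lambda$, $\dot\F$, $\mu$ and these two systems of names as \emph{the parameters}. Let $\nu=\max(\lambda,\mu)$, let $\Theta$ be a sufficiently large regular cardinal, and assume $\Ext(\nu,\Theta)$.

Fix $\xi<\omega_1$. In this section a \emph{model} is a countable $M\prec H_\Theta$ which contains the parameters and satisfies $M\cap\omega_1=\xi$. The union of a countable increasing chain of models, formed in $V$, is again a model. Let $u_M=\bigcup(M\cap\Lambda)$. In $V[G]$ define, for $v\in\Lambda$ and a model $M$,
\begin{align*}
L(v)&=\{x^v_\eta:\eta<\xi\},\\
O(M)&=\{d\in{}^\lambda2: d\rst v\in L(v)\text{ for all }v\in M\cap\Lambda\}.
\end{align*}
Each $L(v)$ is countable. Membership of $d$ in $O(M)$ depends only on $d\rst u_M$, and $M\subseteq N$ implies $O(N)\subseteq O(M)$.

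Any $\omega_1$ many branches are distinguished by their restrictions to some set of size at most $\omega_1$. So Fact \ref{fact:ccc} and elementarity give the following.

\begin{fact}\label{fact:distinguish}
If $M$ is a model and $K\in M\cap[\nu]^{\leq\omega_1}$, then there is $v\in M\cap\Lambda$ such that the functions $\dot b_\alpha\rst v$, for $\alpha\in K\cap\mu$, are forced to be pairwise distinct.
\end{fact}

We need some control over the ordinals which enter a model when it is extended. The next lemma bounds them by a countable set announced in advance, in the spirit of the game $G_1$ in \cite[Section 2]{SV}.

\begin{lemma}\label{lem:cover}
For every model $M$ there is a countable $a(M)\subseteq\nu$ with the following property. For every $w\in[\nu]^{\leq\omega_1}$ there is a model $N\supseteq M$ such that
\begin{enumerate}
\item $w\subseteq K$ for some $K\in N\cap[\nu]^{\leq\omega_1}$,
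\item $N\cap w\subseteq a(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that every countable $a\subseteq\nu$ has a counterexample $w(a)$. By bookkeeping, build an increasing sequence $(a_i:i<\omega_1)$ of countable subsets of $\nu$ whose union $W$ includes $w(a_i)$ for all $i$. By $\Ext(\nu,\Theta)$ there is a model $N\supseteq M$ satisfying (1) for $W$. As $N$ is countable, $N\cap W\subseteq a_i$ for some $i$. Then $N$ shows that $w(a_i)$ is not a counterexample for $a_i$.
\end{proof}

Fix such a set $a(M)$ for each model $M$. Taking $w=M\cap\nu$ shows that $M\cap\nu\subseteq a(M)$. Let $\bar a(M)=a(M)\cup u_M$. Write $M\leq_wN$ if $N\supseteq M$ is a model satisfying (1) and (2). This relation persists when $w$ is made smaller or $N$ is replaced by a larger model. It implies that $w\cap\lambda$ is included in a member of $N\cap\Lambda$.

A \emph{state} is a pair $(\vec M,w)$, where $\vec M$ is a finite indexed family of models and $w\in[\nu]^{\leq\omega_1}$ includes $\bar a(M_t)$ for every index $t$. A \emph{move at $t$} replaces $M_t$ by some $N$ with $M_t\leq_wN$, replaces $w$ by some $w'\in[\nu]^{\leq\omega_1}$ including $w\cup\bar a(N)$, and leaves the other models unchanged. The goal of this section is the following.

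\begin{prop}\label{prop:four}
Let $(\vec M,w)$ be a state and let $t_0,t_1,t_2,t_3$ be distinct indices. There is a finite sequence of moves, with at least one move at each $t_j$, leading to a state $(\vec N,w')$ for which the following is forced: for every $d\in\bigcap_{j<4}O(N_{t_j})$ there is $\alpha\in N_{t_0}\cap N_{t_1}\cap\mu$ such that $d$ and $b_\alpha$ agree on $w\cap\lambda$.
\end{prop}

The proof uses three lemmas. The first achieves a similar conclusion with countably many models in place of four. It rests on a version of Kurepa's argument that narrow trees have branches; compare \cite[Lemma 3.4]{SV}.

\begin{lemma}\label{lem:countable}
For every model $M$ there is a countable $A\subseteq\mu$ with the following property. For every $v\in\Lambda$ there are models $M_l\supseteq M$, $l<\omega$, such that
\[
\Vdash\ \forall d\in\bigcap_{l<\omega}O(M_l)\ \ \exists\alpha\in A\ \ d\rst v=\dot b_\alpha\rst v .
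\]
\end{lemma}

\begin{proof}
Let $D\in V$ be the set of all nonempty countable families of models including $M$, ordered by inclusion. Work in $V[G]$. By Fact \ref{fact:ccc}, every countable subset of $D$ has an upper bound in $D$. For $v\in\Lambda$ and $\Scal\in D$ let
\[
Y(v,\Scal)=\Big\{d\rst v:d\in\bigcap_{N\in\Scal}O(N)\Big\},
\qquad Y_v=\bigcap_{\Scal\in D}Y(v,\Scal).
\]
The set $Y(v,\Scal)$ decreases as $\Scal$ grows. It is a countable subset of $\lev_v(\F)$ as soon as $\Scal$ has a member $N$ with $M\leq_vN$. Hence $Y_v$ is a countable subset of $\lev_v(\F)$, and there is $\Scal_v\in D$ such that $Y(v,\Scal)=Y_v$ whenever $\Scal\supseteq\Scal_v$. Considering $\Scal_v\cup\Scal_{v'}$, we see that restriction maps $Y_{v'}$ onto $Y_v$ whenever $v\subseteq v'$.

There is $v_*\in\Lambda$ such that the restriction map $Y_v\to Y_{v_*}$ is injective for all $v\supseteq v_*$ in $\Lambda$. Otherwise there would be an increasing sequence $(v_i:i\leq\omega_1)$ in $\Lambda$ such that no map $Y_{v_{i+1}}\to Y_{v_i}$ is injective. For each $i<\omega_1$, some two elements of $Y_{v_{\omega_1}}$ would then agree on $v_i$ but not on $v_{i+1}$. Different $i$ give different pairs, while $Y_{v_{\omega_1}}$ is countable.

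It follows that, for each $y\in Y_{v_*}$, the unique extensions of $y$ in the sets $Y_v$, $v\supseteq v_*$, cohere to form a cofinal branch of $\F$. Every element of every $Y_v$ is a restriction of one of these countably many branches.

Return to $V$. By Fact \ref{fact:ccc}, some countable $A\subseteq\mu$ is forced to contain the indices of these branches. Given $v$, a name for $\Scal_v$ has only countably many possible values. Let $(M_l:l<\omega)$ list their union.
\end{proof}

The next two lemmas play countable closure against the chain condition, as in Unger's branch lemma \cite{Un}.

\begin{lemma}\label{lem:chain}
Let $R$ be a model, let $v\in R\cap\Lambda$, and let $(M_i:i<\omega_1)$ be an increasing sequence of models with $u_{M_i}\subseteq v$ for all $i$. Then for all sufficiently large $i<\omega_1$,
\[
\Vdash\ O(R)\cap O(M_i)\subseteq\bigcap_{j<\omega_1}O(M_j).
\]
\end{lemma}

\begin{proof}
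In $V[G]$, for $d\in O(R)$ let $j(d)$ be the least $j$ with $d\notin O(M_j)$, if there is one. Both its existence and its value depend only on $d\rst v$, which lies in the countable set $L(v)$. So there are only countably many values $j(d)$. By Fact \ref{fact:ccc}, all sufficiently large $i$ are forced to bound them.
\end{proof}

Say that a countable family $(M_n:n\in J)$ of models is \emph{stable over} a model $R$ if, for every family of models $N_n\supseteq M_n$, $n\in J$, and every $w\in[\nu]^{\leq\omega_1}$, there is $R'$ with $R\leq_wR'$ such that
\[
\Vdash\ O(R')\cap O(M_n)\subseteq O(N_n)\qquad\text{for all }n\in J.
\]

\begin{lemma}\label{lem:stable}
Let $(M_n:n\in J)$ be a countable family of models and $\Rcal$ a countable set of models. Then there are models $M^*_n\supseteq M_n$ such that $(M^*_n:n\in J)$ is stable over every $R\in\Rcal$.
\end{lemma}

\begin{proof}
Suppose not. Define families $(M^i_n:n\in J)$ for $i<\omega_1$, starting with $M^0_n=M_n$ and taking unions at limits. The family at stage $i$ fails to be stable over some $R_i\in\Rcal$. Let $(M^{i+1}_n:n\in J)$ and $w_i$ witness this.

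Let $W$ be the union of all the sets $w_i$ and $u_{M^i_n}$. For each $R\in\Rcal$ choose $R'$ with $R\leq_WR'$. Since $\Rcal$ and $J$ are countable, Lemma \ref{lem:chain} gives a single $i$ such that
\[
\Vdash\ O(R')\cap O(M^i_n)\subseteq O(M^{i+1}_n)
\]
for all $R\in\Rcal$ and $n\in J$. For $R=R_i$ this contradicts the choice of the witnesses at stage $i$.
\end{proof}

We can now prove the proposition. Lemma \ref{lem:countable} will ask us to put $d$ into countably many sets $O(S_l)$. Two of our four models will ensure that $d\in O(X)$ for at least one model $X$ from each of infinitely many blocks. Two applications of stability will then let the $l$-th block take care of $S_l$.

\begin{proof}[Proof of Proposition \ref{prop:four}]
To simplify notation assume that $t_j=j$.

\medskip\noindent
\emph{Step 1: the blocks.}
Choose $X$ with $M_2\leq_wX$. By recursion on $i$, construct models $X^\zeta_i\supseteq X$ for $\zeta\leq i<\omega_1$, increasing in $i$, such that each family $(X^\zeta_i:\zeta\leq i)$ is stable over $M_3$. At stage $i$ this is done by applying Lemma \ref{lem:stable} to the models $\bigcup_{\zeta\leq j<i}X^\zeta_j$ for $\zeta<i$, together with $X$ for $\zeta=i$. Put
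\[
w_1=w\cup\bigcup\{\bar a(X^\zeta_i):\zeta\leq i<\omega_1\}.
\]
Choose $R$ with $M_0\leq_{w_1}R$, and choose $v_0\in R\cap\Lambda$ including $w_1\cap\lambda$.

In $V[G]$, for $d\in O(R)$ let
\[
Z(d)=\{\zeta<\omega_1: d\in O(X^\zeta_i)\text{ whenever }\zeta\leq i<\omega_1\}.
\]
This set depends only on $d\rst v_0\in L(v_0)$, so there are only countably many sets $Z(d)$. By Fact \ref{fact:ccc} we can therefore choose in $V$ an ordinal $\zeta^*<\omega_1$ and countable ordinals $0=\gamma_0<\gamma_1<\cdots$ such that the following are forced:
\begin{itemize}
\item every countable $Z(d)$ is a subset of $\zeta^*$;
\item every uncountable $Z(d)$ meets each interval $[\gamma_l,\gamma_{l+1})$.
\end{itemize}
Let $\gamma=\sup_l\gamma_l$. By Lemma \ref{lem:chain} there is $i\geq\zeta^*$ such that, with $N_2=X^{\zeta^*}_i$, it is forced that $\zeta^*\in Z(d)$ for all $d\in O(R)\cap O(N_2)$. For such $d$ the set $Z(d)$ must be uncountable. Consequently
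\begin{equation}\label{eq:blocks}
\Vdash\ \forall d\in O(R)\cap O(N_2)\ \ \forall l\ \ \exists\zeta\in[\gamma_l,\gamma_{l+1})\ \ d\in O(X^\zeta_\gamma).
\end{equation}

\medskip\noindent
\emph{Step 2: the requirements.}
Let $w_2=w_1\cup\bar a(R)$. By Lemmas \ref{lem:cover} and \ref{lem:stable}, choose $S$ with $M_1\leq_{w_2}S$ such that the one-element family $(S)$ is stable over $X^\zeta_\gamma$ for every $\zeta<\gamma$. Let $A$ be given by Lemma \ref{lem:countable} for $S$. Successively define $w_3$, choose $N_0$, define $w_4$ and choose $N_1$ so that
\begin{align*}
w_3&=w_2\cup\bar a(S)\cup A, & R&\leq_{w_3}N_0,\\
w_4&=w_3\cup\bar a(N_0), & S&\leq_{w_4}N_1.
\end{align*}
Let $w_5=w_4\cup\bar a(N_1)$ and $v=w_5\cap\lambda$. By the choice of $A$, there are models $S_l\supseteq S$, $l<\omega$, such that
\begin{equation}\label{eq:branch}
\Vdash\ \forall d\in\bigcap_{l<\omega}O(S_l)\ \ \exists\alpha\in A\ \ d\rst v=\dot b_\alpha\rst v.
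\end{equation}

\medskip\noindent
\emph{Step 3: using stability.}
For each $l$ and each $\zeta\in[\gamma_l,\gamma_{l+1})$, the stability of $(S)$ over $X^\zeta_\gamma$ gives a model $Y^\zeta\supseteq X^\zeta_\gamma$ with
\begin{equation}\label{eq:first}
\Vdash\ O(Y^\zeta)\cap O(S)\subseteq O(S_l).
\end{equation}
Let $Y^\gamma=X^\gamma_\gamma$. The stability of $(X^\zeta_\gamma:\zeta\leq\gamma)$ over $M_3$ gives $N_3$ with $M_3\leq_{w_5}N_3$ such that
\begin{equation}\label{eq:second}
\Vdash\ O(N_3)\cap O(X^\zeta_\gamma)\subseteq O(Y^\zeta)\qquad\text{for all }\zeta\leq\gamma.
\end{equation}
Let $w'=w_5\cup\bar a(N_3)$. The six replacements
\[
M_2\mapsto N_2,\quad M_0\mapsto R,\quad M_1\mapsto S,\quad
R\mapsto N_0,\quad S\mapsto N_1,\quad M_3\mapsto N_3
\]
form a sequence of moves, along which the second coordinate of the state runs through $w,w_1,\dots,w_5,w'$.

\medskip\noindent
\emph{Step 4: verification.}
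In $V[G]$ let $d\in\bigcap_{j<4}O(N_j)$. Then $d\in O(R)\cap O(S)$ as well. Given $l$, use \eqref{eq:blocks} to find $\zeta\in[\gamma_l,\gamma_{l+1})$ with $d\in O(X^\zeta_\gamma)$. Then $d\in O(Y^\zeta)$ by \eqref{eq:second}, and so $d\in O(S_l)$ by \eqref{eq:first}. As $l$ was arbitrary, \eqref{eq:branch} gives $\alpha\in A$ with $d\rst v=b_\alpha\rst v$. In particular $d$ and $b_\alpha$ agree on $w\cap\lambda$.

It remains to check that $\alpha\in N_j$ for $j=0,1$. Since $A\subseteq w_3\subseteq w_4$, there is $K\in N_j\cap[\nu]^{\leq\omega_1}$ including $A$. Let $v'\in N_j\cap\Lambda$ be given by Fact \ref{fact:distinguish} for $K$. We have $v'\subseteq u_{N_j}\subseteq v$ and $d\in O(N_j)$, so $b_\alpha\rst v'=x^{v'}_\eta$ for some $\eta<\xi$. Thus
\[
\{\alpha\}=\{\beta\in K\cap\mu: b_\beta\rst v'=x^{v'}_\eta\}.
\]
The right-hand side has a name in $N_j$ which is forced to have at most one element. Hence $\alpha\in N_j$ by Fact \ref{fact:ccc}.
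\end{proof}

\section{$\ITP$ and $\TP$ in c.c.c.\ extensions}\label{sec:itp}

We now turn to the general form of our result.

\begin{theorem}\label{thm:general}
Assume $\SSR$, and let $V[G]$ be a c.c.c.\ generic extension. In $V[G]$, let $\F$ be a thin $(\omega_2,\lambda)$-tree such that
\begin{equation}\label{eq:width}
|\lev_c(\F)|<(2^\omega)^V\qquad\text{for every countable }c\subseteq\lambda.
\end{equation}
Then the following hold in $V[G]$.
\begin{enumerate}
\item[(a)] $\F$ has a cofinal branch.
\item[(b)] If $\lambda=\omega_2$, or if $\SR$ holds in $V$, then every level sequence of $\F$ has an ineffable branch.
\end{enumerate}
\end{theorem}

If $\CH$ fails in $V$, then every thin tree satisfies \eqref{eq:width}. Since $\SR$ implies $\SSR$, the Main Theorem follows at once.

For the next two lemmas we keep the parameters of Section \ref{sec:four} and the assumption $\Ext(\nu,\Theta)$. Let $M\in V$ be a countable set such that $M\cap\omega_1$ is an ordinal, and let $u_M=\bigcup(M\cap\Lambda)$ as before. Call $M$ \emph{good} in $V[G]$ if, whenever $f\in\lev_{u_M}(\F)$ satisfies
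\[
f\rst v\in\{x^v_\eta:\eta<M\cap\omega_1\}\qquad\text{for all }v\in M\cap\Lambda,
\]
there is $\alpha\in M\cap\mu$ with $f=b_\alpha\rst u_M$. The following lemma takes the place of \cite[Lemma 3.2]{SV}.

\begin{lemma}\label{lem:good}
Suppose that $\dot\F$ is forced to satisfy \eqref{eq:width}. For every countable $M_*\prec H_\Theta$ containing the parameters, there is a countable $M\prec H_\Theta$ such that $M_*\sqsubseteq M$ and some condition forces $M$ to be good.
\end{lemma}

\begin{proof}
We use Section \ref{sec:four} with $\xi=M_*\cap\omega_1$, and carry out the following construction in $V$. Begin with the state which has four copies of $M_*$, indexed by ${}^22$, and second coordinate $\bar a(M_*)$. At stage $n\geq2$ we have a state indexed by ${}^n2$. Apply Proposition \ref{prop:four} in turn to every ordered quadruple of distinct indices. Then replace each entry $M_t$ by two copies of itself, indexed by $t^\frown0$ and $t^\frown1$, and go on to stage $n+1$.

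Number all the moves consecutively by $e<\omega$. Let $w_e$ be the second coordinate of the state just before move $e$. For $r\in{}^\omega2\cap V$, let $M^e_r$ be the entry of that state whose index is an initial segment of $r$. Say that a move is \emph{along $r$} if it is made at an initial segment of $r$. The sets $w_e$ increase, $\bar a(M^e_r)\subseteq w_e$, and infinitely many moves are along each $r$. Thus $M_r=\bigcup_eM^e_r$ is a model including $M_*$, and each $w_e$ is included in a member of $M_r\cap[\nu]^{\leq\omega_1}$. It follows that for every $r$,
\[
u_{M_r}=u,\qquad\text{where }u=\lambda\cap\bigcup_{e<\omega}w_e.
\]

\begin{claim}\label{cl:root}
If $r\neq r'$, then $M_r\cap M_{r'}\cap\nu\subseteq w_{e_0}$ for some $e_0<\omega$.
\end{claim}

\begin{proof}
Take $e_0$ such that no move $e\geq e_0$ is along both $r$ and $r'$. Let $\alpha\in M_r\cap M_{r'}\cap\nu$. Then $\alpha\in w_e$ for all large $e$. Let $e\geq e_0$ be least with $\alpha\in w_e$, and suppose that $e>e_0$.

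If $e'\geq e$ is the next move along $r$, then $M^e_r=M^{e'}_r\leq_{w_{e'}}M_r$. Hence $\alpha\in M_r\cap w_{e'}\subseteq a(M^e_r)$. In the same way $\alpha\in a(M^e_{r'})$. By symmetry we may assume that move $e-1$ is not along $r$. Then $\alpha\in a(M^e_r)=a(M^{e-1}_r)\subseteq w_{e-1}$, contrary to the choice of $e$.
\end{proof}

Now work in $V[G]$. Call $f\in\lev_u(\F)$ \emph{bad for $r$} if it witnesses that $M_r$ is not good.

\begin{claim}\label{cl:three}
Each $f\in\lev_u(\F)$ is bad for at most three $r\in{}^\omega2\cap V$.
\end{claim}

\begin{proof}
Suppose that $f$ is bad for distinct $r_0,r_1,r_2,r_3$. Extend $f$ arbitrarily to $d\in{}^\lambda2$. Then $d\in\bigcap_{j<4}O(M_{r_j})$. For large $n$ the sequences $r_j\rst n$ are distinct, so Proposition \ref{prop:four} was applied to them at stage $n$, beginning with some move $e(n)$. This gives $\alpha_n\in M_{r_0}\cap M_{r_1}\cap\mu$ such that $d$ and $b_{\alpha_n}$ agree on $w_{e(n)}\cap\lambda$.

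By Claim \ref{cl:root}, all the $\alpha_n$ lie in a single $K\in M_{r_0}\cap[\nu]^{\leq\omega_1}$. Let $v\in M_{r_0}\cap\Lambda$ be given by Fact \ref{fact:distinguish} for $K$. For large $n$ we have $v\subseteq w_{e(n)}$, and hence $b_{\alpha_n}\rst v=d\rst v$. So the sequence of the $\alpha_n$ is eventually constant, with some value $\alpha\in M_{r_0}$. Then $f=b_\alpha\rst u$, so $f$ is not bad for $r_0$ after all.
\end{proof}

There are only countably many models $M^e_r$. Therefore
\[
\Phi=\bigcup\{L(v): v\in M_r\cap\Lambda\text{ for some }r\in{}^\omega2\cap V\}
\]
is countable. Choose a countable $c\subseteq u$ such that any two incompatible functions in $\Phi$ disagree at a point of $c$. Suppose that $f\neq f'$ are bad for $r$ and $r'$, respectively. Take $v\in M_r\cap\Lambda$ and $v'\in M_{r'}\cap\Lambda$ which both contain a given point where $f$ and $f'$ differ. Then $f\rst v$ and $f'\rst v'$ are incompatible members of $\Phi$, so $f\rst c\neq f'\rst c$.

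Thus at most $|\lev_c(\F)|$ functions are bad for some $r$. By Claim \ref{cl:three} and \eqref{eq:width}, fewer than $(2^\omega)^V$ of the models $M_r$ fail to be good. As $\PP$ preserves cardinals, $M_r$ is good for some $r\in{}^\omega2\cap V$. This $M_r$ belongs to $V$, and some condition forces that it is good.
\end{proof}

Good models are used in the same way as in the proof of \cite[Theorem 3.1]{SV}. We isolate the common step.

\begin{lemma}\label{lem:use}
Suppose that $M$ is good in $V[G]$, and that $N\prec H_\Theta$ is countable, contains the parameters and satisfies $M\sqsubseteq N$. Let $u\in N\cap\Lambda$ include $u_M$, and let $\dot f\in N$ be a name for an element of $\lev_u(\dot\F)$. Then in $V[G]$ there is $\alpha\in M\cap\mu$ with $f\rst u_M=b_\alpha\rst u_M$. If in addition $N\cap u\subseteq u_M$, then $f=b_\alpha\rst u$.
\end{lemma}

\begin{proof}
For $v\in M\cap\Lambda$, the least $\eta$ with $f\rst v=x^v_\eta$ has a name in $N$. By Fact \ref{fact:ccc} it belongs to $N\cap\omega_1=M\cap\omega_1$. So the goodness of $M$, applied to $f\rst u_M$, gives $\alpha$. Again by Fact \ref{fact:ccc}, the least point of $u$ at which $f$ and $b_\alpha$ differ, if there is one, belongs to $N$. When $N\cap u\subseteq u_M$ there can be no such point.
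\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that some condition of a c.c.c.\ poset $\PP$ forces $\dot\F$ to be a counterexample to one of the assertions. Restricting $\PP$ below a suitable condition, we may assume that every condition forces this, and that $\lambda$ and the number $\mu$ of cofinal branches are decided. Choose the parameters as in Section \ref{sec:four}. By Lemma \ref{lem:ext}, the preceding lemmas apply to every sufficiently large regular $\Theta$.

\medskip\noindent
(a) In this case $\mu=0$. Let $M$ be given by Lemma \ref{lem:good}, and let $G$ contain a condition forcing that $M$ is good. By $\Ext(\nu,\Theta)$ there are a countable $N\prec H_\Theta$ with $M\sqsubseteq N$ and a set $u\in N\cap\Lambda$ including $u_M$. Lemma \ref{lem:use}, applied to $\dot x^u_0$, produces an ordinal $\alpha<\mu$. This is absurd.

\medskip\noindent
(b) Fix a name for a level sequence with no ineffable branch, and for $u\in\Lambda$ let $\dot f_u$ name its entry at $u$. By the usual description of the club filter on $[\lambda]^{\leq\omega_1}$, for each $\alpha<\mu$ there is a name $\dot h_\alpha$ for a function from $[\lambda]^{<\omega}$ to $\lambda$ such that the following is forced: $f_u\neq b_\alpha\rst u$ whenever $u$ is closed under $h_\alpha$ and $u\cap\omega_2\in\omega_2$. For $s\in[\lambda]^{<\omega}$, let $B(\alpha,s)$ be the countable set of possible values of $\dot h_\alpha(s)$. Call $u\in\Lambda$ \emph{$\alpha$-closed} if $u\cap\omega_2\in\omega_2$ and $B(\alpha,s)\subseteq u$ for all $s\in[u]^{<\omega}$. Then
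\begin{equation}\label{eq:closed}
\Vdash\ \dot f_u\neq\dot b_\alpha\rst u\qquad\text{for every $\alpha$-closed }u\in\Lambda.
\end{equation}
From now on we count $(\dot f_u:u\in\Lambda)$ and $B$ among the parameters.

Suppose first that $\lambda=\omega_2$. Take $M$ as in Lemma \ref{lem:good}, and take $G$ such that $M$ is good in $V[G]$. By $\Ext(\nu,\Theta)$ there is a countable $N\prec H_\Theta$ with $M\sqsubseteq N$ and $N\cap\omega_2\neq M\cap\omega_2$. Let $\delta$ be the least element of $(N\cap\omega_2)\setminus M$. By Fact \ref{fact:end},
\[
N\cap\delta=M\cap\omega_2\subseteq u_M\subseteq\delta.
\]
Lemma \ref{lem:use} gives $\alpha\in M\cap\mu$ with $f_\delta=b_\alpha\rst\delta$. Every $s\in N\cap[\delta]^{<\omega}$ lies in $M$, and so $B(\alpha,s)\subseteq M\cap\omega_2\subseteq\delta$. By the elementarity of $N$, the set $\delta$ is $\alpha$-closed. This contradicts \eqref{eq:closed}.

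Suppose now that $\SR$ holds in $V$ and that $\lambda$ is arbitrary. Let $\theta$ be a regular cardinal such that $\Lambda$ and the parameters belong to $H_\theta$, and take $\Theta$ sufficiently large above $2^{|H_\theta|}$. Let $T$ be the set of countable $M\prec H_\theta$ which contain the parameters and are forced to be good by some condition.

The set $T$ is stationary in $[H_\theta]^\omega$. Indeed, given a club $C$, apply Lemma \ref{lem:good} to some $M_*$ which also contains $C$ and $H_\theta$. The resulting $M$ satisfies $M\cap H_\theta\in C$ and $M\cap H_\theta\prec H_\theta$, and the goodness of $M$ depends only on $M\cap H_\theta$.

By $\SR$ there is $I\subseteq H_\theta$ of size $\omega_1$ such that $\omega_1\subseteq I$ and $T\cap[I]^\omega$ is stationary. Every finite subset of $I$ is included in a member of $T\cap[I]^\omega$. Hence $I\prec H_\theta$, and $I$ contains the parameters. As $\omega_1\subseteq I$, every element of $I$ of size at most $\omega_1$ is a subset of $I$. So $u=I\cap\lambda$ is $\alpha$-closed for every $\alpha\in I\cap\mu$.

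Choose a countable $N\prec H_\Theta$ containing $I$ and the parameters such that $M=N\cap I$ belongs to $T$. Then $M\sqsubseteq N$, $u\in N\cap\Lambda$, and
\[
N\cap u=M\cap\lambda\subseteq u_M\subseteq u.
\]
Take $G$ such that $M$ is good in $V[G]$. By Lemma \ref{lem:use}, $f_u=b_\alpha\rst u$ for some $\alpha\in M\cap\mu\subseteq I$. Once more this contradicts \eqref{eq:closed}.
\end{proof}

Under reflection, then, the value of the continuum in the ground model decides the tree properties of $\omega_2$ in all c.c.c.\ extensions at once.

\begin{cor}\label{cor:equiv}
Under $\SR$ the following are equivalent.
\begin{enumerate}
\item $\CH$ fails.
\item In some c.c.c.\ extension there are no $\omega_2$-Aronszajn trees.
\item In every c.c.c.\ extension $\omega_2$ has the super tree property.
\end{enumerate}
Under $\SSR$ the same holds with the strong tree property in {\rm(3)}.
\end{cor}

\begin{proof}
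The Main Theorem shows that (1) implies (3). Next, $\TP(\omega_2,\omega_2)$ implies the usual tree property. Indeed, given an $\omega_2$-tree on the set $\omega_2$, restrict the characteristic function of the predecessors of each node to all sets of nodes of smaller height. This yields a thin $(\omega_2,\omega_2)$-tree whose cofinal branches give cofinal branches of the original tree. So (3) implies (2). Finally, under $\CH$ there is a special $\omega_2$-Aronszajn tree \cite{Sp}, and it remains Aronszajn in every extension with the same cardinals. So (2) implies (1).
\end{proof}

The proof of Theorem \ref{thm:general}(a) uses $\SSR$ only to obtain $\Ext(\lambda,\Theta)$ for one sufficiently large $\Theta$. For $\lambda=\omega_2$ this is the cofinal form of Strong Chang's Conjecture: every countable $M\prec H_\Theta$ has countable $\sqsubseteq$-extensions $N\prec H_\Theta$ with $\sup(N\cap\omega_2)$ arbitrarily large below $\omega_2$. We therefore obtain the following strengthening of the theorem of \cite{TW1}.

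\begin{cor}
Suppose that $\CH$ fails and that $\Ext(\omega_2,\Theta)$ holds for arbitrarily large regular $\Theta$. Then there are no $\omega_2$-Aronszajn trees in any c.c.c.\ extension. \qed
\end{cor}

We close with some comments on the hypotheses. Rado's Conjecture implies $\SSR$ by a theorem of Doebler \cite{Do}. Together with $\neg\CH$ it therefore gives the strong tree property at $\omega_2$ in all c.c.c.\ extensions, although by Zhang \cite{Zh} it need not give the super tree property even in the ground model.

The strict inequality in \eqref{eq:width} cannot be relaxed, because $\SR$ is consistent with $\CH$, and under $\CH$ there are thin $(\omega_2,\omega_2)$-trees without cofinal branches. Nor can c.c.c.\ be replaced by proper in the Main Theorem, since a $\sigma$-closed poset can force $\CH$.

Our argument extends models through $\omega_1$ steps without adding countable ordinals, so it depends on a form of Chang's Conjecture. It does not decide whether reflection of stationary subsets of $[\omega_2]^\omega$ alone, together with $\neg\CH$, excludes $\omega_2$-Aronszajn trees from all c.c.c.\ extensions.

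\end{document}
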